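\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{booktabs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{theoC}{Theorem C}
\newtheorem*{theoD}{Theorem D}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\V}{\mathbb V}
\newcommand{\bS}{\mathbf S}
\newcommand{\HH}{\mathbf H}
\newcommand{\bh}{\mathbf h}
\newcommand{\ba}{\mathbf a}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\bC}{\mathbf C}
\newcommand{\bD}{\mathbf D}
\newcommand{\hC}{\widehat{\mathbf C}}
\newcommand{\hD}{\widehat{\mathbf D}}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
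\newcommand{\sS}{\mathsf S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\bcM}{\overline{\mathcal M}}
\newcommand{\bQ}{\overline Q}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Zi}{Z^{\langle-1\rangle}}

\title[Hodge--Deligne polynomials of genus two stable map spaces]
{Equivariant Hodge--Deligne polynomials of
$\overline{\mathcal M}_{2,n}(\mathbb P^r,d)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a closed formula for the $\bS_n$-equivariant Hodge--Deligne polynomial of the space $\bcM_{2,n}(\PP^r,d)$ of genus two stable maps to projective space, for all $n$, $r$ and $d$. Its degree zero part is Kiem's formula for $\bcM_{2,n}$. The spaces of positive degree are singular and have components of many dimensions, but the formula needs no new arithmetic input. As an application, we find all triples $(n,r,d)$ for which the Hodge--Deligne polynomial is a polynomial in $uv$, and all triples for which its even part is. For $\bcM_{2,0}(\PP^1,d)$, the first property holds exactly when $d\le25$ and the second exactly when $d\le54$.
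\end{abstract}
\maketitle

\section{Introduction}\label{S1}

Kiem \cite{Ki} recently found a closed formula for the $\bS_n$-equivariant Hodge--Deligne polynomials of all the moduli spaces $\bcM_{2,n}$. He deduced that their even cohomology is of Hodge--Tate type exactly when $n\le20$. The spaces $\bcM_{g,n}\times\PP^r$ are the degree zero members of a larger family, Kontsevich's spaces $\bcM_{g,n}(\PP^r,d)$ of stable maps, and one may ask the same questions in every degree.

In genus zero these spaces are smooth, and Getzler and Pandharipande \cite{GP} computed their equivariant Betti numbers. In positive genus and positive degree they are in general reducible. Kannan and Song obtained their equivariant topological Euler characteristics by torus localization \cite{KS1,KS2}. In genus one and two, they also obtained the Hodge--Deligne polynomials of the open locus of maps with smooth domain \cite{KS3}. We know of no computation of the Hodge--Deligne polynomials of the whole spaces in genus two for general $d$.

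In this paper we extend the main formula of \cite{Ki}, and its Hodge--Tate threshold, to all $r$ and $d$. The stratification by stable graphs does not suffice for this. The evaluation maps of a vertex are not fibrations, so a graph with cycles no longer contributes a product of vertex terms and edge terms.

Fix $r\ge0$ and put
\[
x=uv,\qquad w=x^{r+1},\qquad P=\frac{w-1}{x-1}.
\]
We work in $\Lambda=\QQ[u,v][[t,p_1,p_2,\dots]]$. The variable $t$ records the degree of a map, and $p_k,h_k,e_k,s_\lambda$ are the usual symmetric functions. Let $\psi_k$ be the ring endomorphism which raises $u,v,t$ to the $k$-th power and sends $p_m$ to $p_{km}$. For a partition $\lambda$ let $\psi_\lambda f=\prod_i\psi_{\lambda_i}f$. The plethysm $f\circ g$ substitutes $\psi_kg$ for $p_k$ in $f$, and leaves the variables $u,v,t$ of $f$ unchanged. We set
\[
\bh(1)=\sum_{k\ge0}h_k,\qquad \bh(x)=\sum_{k\ge0}x^kh_k,\qquad
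\ba_\lambda=\frac{\bh(1)\bh(x)}{\psi_\lambda\bh(1)}.
\]
We write $\HH_X$ for the Hodge--Deligne polynomial of $X$ and $\HH^\bS_X\in\Lambda$ for its equivariant refinement (see \S\ref{S2.1}).

\subsection{From stable maps to quasimaps}
The role of the minimally weighted curves of \cite{Ki} is played by the stack $\bQ_{g,0|n}(\PP^r,d)$ of stable quasimaps with $n$ light markings \cite{MOP,CK}. Let
\[
\cH_g=\sum_{n,d\ge0}\HH^\bS_{\bcM_{g,n}(\PP^r,d)}\,t^d,\qquad
\cQ_g=\sum_{n,d\ge0}\HH^\bS_{\bQ_{g,0|n}(\PP^r,d)}\,t^d.
\]

\begin{theoA}
For $g\ge2$ we have $\cH_g=\cQ_g\circ\Zi$, where $\Zi$ is the plethystic inverse of
\begin{equation}\label{Z}
Z=\frac1{x(x-1)}\left(\frac{x^2\,\bh(1)}{1-t}-\frac{\bh(x)}{1-wt}+1-x^2\right).
\end{equation}
\end{theoA}

At $t=0$ this is \cite[Theorem A]{Ki}. The proof is the familiar removal of rational tails, as in \cite{GP,KSY,KS1,Ki}. The main work of the paper is the computation of $\cQ_2$.

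\subsection{Rational bridges}
The domain of a stable quasimap is a stable curve with chains of rational bridges inserted at its nodes. In degree zero these chains form the Losev--Manin spaces, whose untwisted and twisted series are \cite[Theorem B]{Ki}
\[
\bC=\frac{x-1}{x-\ba_{11}},\qquad \bD=\frac{x+\ba_2}{x+1}\,\psi_2\bC.
\]
In positive degree we also need
\begin{gather}
\hC=(x-1)\Big(x-\frac{1-t}{1-wt}\,\ba_{11}\Big)^{-1},\qquad
\hD=\frac1{x+1}\Big(x+\frac{1+t}{1-wt}\,\ba_2\Big)\psi_2\hC,\label{hats}\\
\bc=\frac{(1-t)^2}{P}\,(\hC-\bC),\qquad
\bd=\frac{(1-t^2)P}{\psi_2P}\,(\hD-\bD).\label{cd}
\end{gather}
The next statement is most easily phrased as a count over $\FF_q$, with $x=q$. A node $e$ of a curve over $\FF_q$ is a closed point, of degree $k$ say. It is \emph{split} if its two branches are defined over its residue field. We put $(\bC_e,\bc_e)=(\psi_k\bC,\psi_k\bc)$ if $e$ is split, and $(\bC_e,\bc_e)=(\psi_k\bD,\psi_k\bd)$ otherwise.

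\begin{theoB}
For $g\ge2$, the count of $\cQ_g$ over $\FF_q$ is
\[
\sum_{C\in\bcM_g(\FF_q)}\frac{\bh_{C^{\mathrm{sm}}}\,\Phi(C)}{|\Aut C|},\qquad\text{where}\qquad
\Phi(C)=\sum_{S}N(C_S)\prod_{e\notin S}\bC_e\prod_{e\in S}\bc_e .
\]
Here $S$ runs over the sets of nodes of $C$, and $C_S$ is the normalization of $C$ at $S$. The series $N(C_S)$ counts the quasimaps from the fixed curve $C_S$ by degree, and $\bh_{C^{\mathrm{sm}}}$ is the series \eqref{hU} of light markings on the smooth locus.
\end{theoB}

So the infinitely many chains at a node can be replaced by two operations: keep the node, or cut it.

\subsection{Genus two}
Let $\cE$ and $\cF$ be the generating series of the Hodge--Deligne polynomials of local systems on $\cM_{1,1}$ and $\cM_2$, called $\cE^\bS$ and $\cF^\bS$ in \cite{Ki}. They are known in all degrees (\S\ref{S2.2}). Let $h_k^\perp$ be the adjoint of multiplication by $h_k$, and define
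\begin{gather*}
\partial=h_1^\perp,\qquad \nabla=1+x+\partial,\qquad \nabla_2=1+x^2+(1+x)\partial+h_2^\perp,\\
R_0=\frac1{(1-t)(1-wt)},\qquad R_1(J)=1+tR_0J,\qquad R_2(M,J)=1+wt^2+tM+t^2R_0J,\\
\bU=\bc-(x-1)t^2\bC,\qquad \bV=\bd-(x+1)t^2\bD .
\end{gather*}

\begin{theoC}
We have $\cQ_2=P\,(\cQ^{(0)}+\cQ^{(1)}+\cQ^{(2)}+\cQ^{\mathrm{sep}})+\cQ^\theta$, where
\begin{align*}
\cQ^{(0)}={}&\bh(1)\bh(x)\,R_2(\nabla,\nabla_2)\,\cF,\\
\cQ^{(1)}={}&\tfrac12\ba_{11}\big[\bC R_2(\nabla-2,(x-1)\nabla)+\bU R_1(\nabla)\big](x+\partial)\cE\\
&+\tfrac12\ba_{2}\big[\bD R_2(\nabla,(x+1)\nabla)+\bV R_1(\nabla)\big](x-\partial)\cE,\\
\cQ^{(2)}={}&\tfrac{x-2}8\,\ba_{1111}\big[\bC^2R_2(x-3,(x-1)^2)+2\bC\bU R_1(x-1)+\bU^2R_0\big]\\
&+\tfrac x4\,\ba_{211}\big[\bC\bD R_2(x-1,x^2-1)+\bC\bV R_1(x-1)+\bD\bU R_1(x+1)+\bU\bV R_0\big]\\
&+\tfrac{x-2}8\,\ba_{22}\big[\bD^2R_2(x+1,(x+1)^2)+2\bD\bV R_1(x+1)+\bV^2R_0\big]\\
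&+\tfrac{x-2}4\,\ba_{22}\big[R_2(x+1,x^2-1)\,\psi_2\bC+R_0\,\psi_2\bU\big]\\
&+\tfrac x4\,\ba_{4}\big[R_2(x+1,x^2+1)\,\psi_2\bD+R_0\,\psi_2\bV\big],\\
\cQ^{\mathrm{sep}}={}&\tfrac12\big[\hC\,\bT^2+\hD\,\psi_2\bT\big],\\
\cQ^\theta={}&\tfrac1{12}\big[\ba_{111}^2\Phi^+_{111}+3\ba_{21}^2\Phi^+_{21}+2\ba_3^2\Phi^+_3
+(\Phi^-_{111}+3\Phi^-_{21})\,\psi_2\ba_{111}+2\Phi^-_3\,\psi_2\ba_3\big].
\end{align*}
The operators act on $\cE$ and $\cF$ only. The series $\bT$ is defined by
\[
\frac{\bT}{1-t}=\bh(x)R_1(\nabla)\cE+\tfrac12\ba_{111}\big[\bC R_1(x-1)+\bU R_0\big]+\tfrac12\ba_{21}\big[\bD R_1(x+1)+\bV R_0\big],
\]
and the $\Phi^\pm_\lambda$ are the elementary series \eqref{Phi}.
\end{theoC}

Theorems A and C determine $\HH^\bS_{\bcM_{2,n}(\PP^r,d)}$ for all $n,r,d$. The proof also gives the equivariant Euler characteristic in the Grothendieck group of Galois representations. Setting $t=0$ gives $P$ times the formula of \cite[Theorem 6.2]{Ki}. Since the spaces are singular for $d>0$, we make no claim about their individual Betti numbers.

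\subsection{Non-Tate terms}
For $r\ge1$, define integers $\sigma_j$ by $\sigma_j=j$ for $j\le0$ and by the following table.
\begin{center}
\begin{tabular}{@{}lcccccccccc@{}}
\toprule
$j$&1&2&3&4&5&6&7&8&9&10\\
\midrule
$r=1$&1&3&5&8&11&14&17&20&23&27\\
$r=2$&1&2&4&6&8&10&12&14&17&20\\
$r\ge3$&\multicolumn{10}{c}{$\max(j,\,2j-r)$}\\
\bottomrule
\end{tabular}
\end{center}

\begin{theoD}
Let $r\ge1$ and $n,d\ge0$, and let $\HH$ be the Hodge--Deligne polynomial of $\bcM_{2,n}(\PP^r,d)$.
\begin{enumerate}
\item $\HH$ is a polynomial in $uv$ if and only if $d<\sigma_{10-n}$ and $(n,r,d)\ne(0,1,26)$.
\item The part of $\HH$ of even total degree is a polynomial in $uv$ if and only if
\[
d\le\sigma_{10-\lfloor n/2\rfloor}+\sigma_{10-\lceil n/2\rceil}.
\]
\end{enumerate}
\end{theoD}

For $d=0$ these conditions read $n\le9$ and $n\le20$, as in \cite[Theorems D and E]{Ki}. Outside the stated ranges, we find non-Tate terms by torus localization. Localization sees $\HH$ only modulo $uv-1$, so it cannot show that such terms are absent. Their absence comes from cancellations between the summands of Theorem C.

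\subsection*{Layout}
We set up the point counts in \S\ref{S2}, and prove Theorems A and B in \S\ref{S3} and \S\ref{S4}. In \S\ref{S5} we evaluate $\Phi(C)$ for every stable curve of genus two. In \S\ref{S6} we sum over these curves. Examples and the proof of Theorem D are in \S\ref{S7}.

\subsection*{Conventions}
To count a groupoid is to sum over its isomorphism classes with weight $1/|\Aut|$. The characteristic of $\FF_q$ is assumed large with respect to the coefficient under consideration. The conjugate of a partition $\lambda$ is $\lambda'$.

\section{Preliminaries}\label{S2}

\subsection{Hodge--Deligne polynomials and point counts}\label{S2.1}
Let $X$ be a separated Deligne--Mumford stack of finite type over $\QQ$ with an $\bS_n$-action. We put
\[
\HH^\bS_X=\sum_{k,a,b}(-1)^k\operatorname{ch}_n\big(\mathrm{gr}_F^a\mathrm{gr}^W_{a+b}H^k_c(X)\big)u^av^b,
\]
where $\operatorname{ch}_n$ is the Frobenius characteristic. Replacing $\operatorname{ch}_n$ by the dimension gives $\HH_X$.

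An $\FF_q$-point of $[X/\bS_n]$ determines an \'etale $\FF_q$-scheme $I$ of degree $n$, which for us is the scheme of markings. The \emph{count} of $X$ is the count of $[X/\bS_n](\FF_q)$ with the additional weight $p_I=\prod_{i\in I}p_{\deg i}$. We regard counts as functions of $q$. Thus $x$ stands for $q$, and $\psi_k$ replaces $q,t,p_m$ by $q^k,t^k,p_{km}$. If $f$ counts certain objects over $\FF_q$, then $\psi_kf$ counts the same objects over $\FF_{q^k}$, with degrees and markings measured over $\FF_q$.

It suffices to prove our identities for counts, by the argument of \cite{Katz}. Indeed, by the trace formula \cite{Be}, the count of $X$ is the trace of Frobenius on $\sum_k(-1)^k\operatorname{ch}_nH^k_c(X_{\overline\QQ},\QQ_\ell)$. By Chebotarev's theorem, an identity of counts in large characteristic is an identity of virtual Galois representations, with $\psi_k$ acting as the Adams operation. By equivariant resolution of singularities of the coarse spaces, these representations are combinations of isotypic parts of the cohomology of smooth projective varieties. Their Frobenius weights and Hodge--Tate weights therefore recover $\HH^\bS_X$, compatibly with products and Adams operations.

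\subsection{Light markings and local systems}\label{S2.2}
A \emph{light marking} of a smooth curve $U$ over $\FF_q$ is a finite \'etale $\FF_q$-scheme $I$ with a morphism to $U$. Those supported at a given closed point of degree $k$ are counted by $\psi_k\bh(1)$. So all light markings are counted by
\begin{equation}\label{hU}
\bh_U=\prod_{z\in U\text{ closed}}\psi_{\deg z}\bh(1)=\exp\Big(\sum_{k\ge1}|U(\FF_{q^k})|\frac{p_k}k\Big).
\end{equation}
Let $X$ be a smooth projective geometrically connected curve with Frobenius $F$, and put
\[
\epsilon_X=\exp\Big(-\sum_{k\ge1}\operatorname{tr}(F^k|H^1(X))\frac{p_k}k\Big)
=\sum_\lambda(-1)^{|\lambda|}\operatorname{tr}(F|\mathbb S_\lambda H^1(X))\,s_{\lambda'}.
\]
If $U$ is the complement in $X$ of closed points of degrees $\lambda_1,\lambda_2,\dots$, then
\begin{equation}\label{hU2}
\bh_U=\ba_\lambda\,\epsilon_X .
\end{equation}
The operator $\sum_kt^kh_k^\perp$ is the substitution $p_m\mapsto p_m+t^m$, so it multiplies $\epsilon_X$ by $\det(1-tF|H^1(X))$. With the functional equation of this polynomial, we get
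\begin{equation}\label{eigen}
\nabla\epsilon_X=|X(\FF_q)|\,\epsilon_X,\qquad\text{and}\qquad
\nabla_2\,\epsilon_X=|\Pic^0X|\,\epsilon_X\quad\text{if $X$ has genus two}.
\end{equation}

Let $\cE$ and $\cF$ be the counts of $\cM_{1,1}(\FF_q)$ and $\cM_2(\FF_q)$ with weight $\epsilon_X$. We use the same letters for the corresponding elements of $\Lambda$. Put $\sS_k=\dim S_k(\mathrm{SL}_2(\mathbb Z))\,(u^{k-1}+v^{k-1})$. By \cite[Propositions 5.3 and 5.6]{Ki},
\begin{align}
\cE&=\sum_{j\ge0}x^{j+1}s_{(j,j)'}-\sum_{j\ge0,\ k\ge1}x^j(1+\sS_{2k+2})\,s_{(2k+j,j)'},\label{E}\\
\cF&=\cG-\tfrac12(\cE^2+\psi_2\cE),\qquad
\cG=\sum_{|\lambda|\ \mathrm{even}}s_{\lambda'}\sum_{a\ge b\ge0}m^\lambda_{a,b}\,x^{(|\lambda|-a-b)/2}\,\HH_{\cA_2;\V_{a,b}}.\label{F}
\end{align}
Here $m^\lambda_{a,b}$ is the multiplicity of the $\mathrm{Sp}_4$-module of highest weight $(a,b)$ in $\mathbb S_\lambda\mathbb C^4$. It vanishes unless $\lambda_1\ge a$ and $\lambda_1+\lambda_2\ge a+b$.

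The polynomials $\HH_{\cA_2;\V_{a,b}}$ of the local systems on the moduli space of principally polarized abelian surfaces are given by \cite[Theorem 2.1]{Pe}. They involve dimensions of spaces of Siegel cusp forms, all of which are known \cite[\S2.1]{Pe}. Call a monomial $u^iv^j$ \emph{off-diagonal} if $i\ne j$. The off-diagonal part of $\HH_{\cA_2;\V_{a,b}}$ is
\begin{equation}\label{offd}
\sS_{b+2}-\sS_{a+3}-\dim S_{a+b+4}(\mathrm{SL}_2(\mathbb Z))\,x^{b+1}\sS_{a-b+2}-\overline\sS_{a-b,b+3}.
\end{equation}
The last term comes from Siegel cusp forms and is homogeneous of odd degree $a+b+3$. If $a\le8$ or $a+b\le10$, it vanishes unless $(a,b)=(7,7)$; see \cite[Corollary 6.4]{Ki}.

\section{From stable maps to quasimaps}\label{S3}

A \emph{quasimap} from a nodal curve $C$ to $\PP^r$ is a line bundle $L$ with $r+1$ sections, whose common zeros are finitely many smooth points. These are its \emph{base points}. Dividing by the common zeros identifies a quasimap with a morphism $C\to\PP^r$ together with an effective divisor on $C^{\mathrm{sm}}$. A quasimap from a fixed curve has no automorphisms. We let $N(C)=\sum t^{\deg L}$, the sum being over all quasimaps from $C$.

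In genus $g\ge2$, a quasimap with a light marking of $C^{\mathrm{sm}}$ is \emph{stable} if $C$ has no rational tails, and each rational bridge carries a marking or has positive degree. These objects form the stacks $\bQ_{g,0|n}(\PP^r,d)$.

Fix $y\in\PP^r(\FF_q)$. Consider the genus zero stable maps with one additional rational marking, the root, which maps to $y$. Let $\mathsf b$ be $h_1$ plus their count. It does not depend on $y$.

\begin{lemm}\label{tails}
We have $\mathsf b=h_1+\mathsf m\circ\mathsf b$, where
\[
\mathsf m=\frac1{x(x-1)}\Big(\frac{1-xt}{1-wt}\prod_{z\in\mathbb A^1\ \mathrm{closed}}(1+p_{\deg z})-1-xh_1\Big).
\]
\end{lemm}
\begin{proof}
This is the recursion of \cite{GP}. Identify the component containing the root with $\PP^1$, with the root at $\infty$. There are $w^d$ quasimaps of degree $d$ from $\PP^1$ which have no base point at $\infty$ and take the value $y$ there. Effective divisors on $\mathbb A^1$ are counted by $1/(1-xt)$. So the morphisms sending $\infty$ to $y$ are counted by $(1-xt)/(1-wt)$.

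The product chooses the other special points of the component, and the terms $1+xh_1$ are the unstable choices. The affine group has order $x(x-1)$. Finally, a special point of degree $k$ carries either a marking or a rooted stable map, and these are counted by $\psi_k\mathsf b$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $\cU$ count the marked stable maps of genus $g$ whose domains have no rational tails. Take any stable map, cut off its maximal rational tails, and mark their attaching points. This gives $\cH_g=\cU\circ\mathsf b$.

Now take a stable quasimap with light markings. Keep its underlying morphism, and mark each point which is a base point or supports a light marking. The result is a stable map without rational tails. To recover the quasimap we choose, at each marked point, a base multiplicity and a light marking, not both trivial. Hence
\[
\cQ_g=\cU\circ\mathsf b',\qquad \mathsf b'=\frac{\bh(1)}{1-t}-1 .
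\]

Give $t$ degree $1$ and $p_k$ degree $k$. Each of $\mathsf b$, $\mathsf b'$, $Z$ is $h_1$ plus a multiple of $t$ plus terms of higher degree, so each has a plethystic inverse. By Lemma \ref{tails} the inverse of $\mathsf b$ is $h_1-\mathsf m$. Therefore $\cQ_g=\cH_g\circ\big((h_1-\mathsf m)\circ\mathsf b'\big)$. Substituting $\mathsf b'$ in the product over $\mathbb A^1$ gives $\bh(x)/(1-xt)$, by \eqref{hU}. Thus
\[
(h_1-\mathsf m)\circ\mathsf b'=\mathsf b'-\frac1{x(x-1)}\Big(\frac{\bh(x)}{1-wt}-1-x\mathsf b'\Big)=Z.\qedhere
\]
\end{proof}

\section{Quasimaps with a given stabilization}\label{S4}

\subsection{Evaluation on a rational component}
Let $E\subset\PP^1$ be a reduced finite subscheme whose closed points have degrees $\nu_1,\nu_2,\dots$. The set $\PP^r(E)$ has $\psi_\nu P$ elements. For $y\in\PP^r(E)$, let $v_\nu(y)$ count the quasimaps from $\PP^1$ which have no base point on $E$ and restrict to $y$.

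Let $\delta$ be the indicator function of the constant maps $\PP^r(\FF_q)\subset\PP^r(E)$. If $|\nu|=3$, let $\eta$ be the indicator function of the maps which embed $E$ in a line.

\begin{lemm}\label{vertex}
For $1\le|\nu|\le3$ we have $v_\nu=\alpha_\nu\delta+\beta_\nu\eta+\gamma_\nu$, where
\[
\gamma_\nu=\frac{\psi_\nu(x-1)}{x-1}\cdot\frac{t^{|\nu|-1}}{1-wt},\qquad
(\alpha_\nu,\beta_\nu)=\begin{cases}(0,0)&|\nu|=1,\\ (1,0)&|\nu|=2,\\ \big(1+(x+1-f_\nu)t,\ t\big)&|\nu|=3,\end{cases}
\]
and $f_\nu$ is the number of parts of $\nu$ equal to $1$. The supports of $\delta$ and $\eta$ are disjoint, and have $P$ and $P(w-x)$ elements.
\end{lemm}
\begin{proof}
For $d\ge|\nu|-1$, the restriction $H^0(\mathcal O(d))\to H^0(\mathcal O(d)|_E)$ is onto. A given $y$ is represented by $\psi_\nu(x-1)$ tuples of sections on $E$, and each tuple has $w^{d+1-|\nu|}$ extensions to $\PP^1$. Dividing by the scalars and summing over $d$ gives $\gamma_\nu$.

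The remaining degrees are $d=0$ for $|\nu|\ge2$, which gives $\delta$, and $d=1$ for $|\nu|=3$. A quasimap of degree one is either a constant map with a rational base point, or an isomorphism onto a line. In the first case there are $x+1-f_\nu$ choices of base point outside $E$. In the second case, restriction to $E$ is a bijection onto the support of $\eta$. The number of isomorphisms onto lines is $(w-1)(w-x)/(x-1)$.
\end{proof}

\subsection{Chains}
Let $e$ be a rational node, and let $\tilde e$ be its preimage in the normalization. For $y\in\PP^r(\tilde e)$, let $K(y)$ count the chains of rational bridges which can be inserted at $e$, each equipped with a stable lightly marked quasimap taking the value $y$ at its ends. We include the empty chain, which contributes $\delta(y)$.

\begin{prop}\label{chains}
We have
\[
K=\bC\,\delta+\frac{\bc}{(1-t)^2}\quad\text{if $e$ is split},\qquad
K=\bD\,\delta+\frac{\bd}{1-t^2}\quad\text{otherwise}.
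\]
The sum of the values of $K$ is $P\hC$ in the first case and $P\hD$ in the second.
\end{prop}
\begin{proof}
Suppose that $e$ is split. View functions on $\PP^r(\FF_q)^2$ as matrices, so that $\delta$ is the identity. Let $\mathsf J$ be the matrix with all entries $1$. A bridge with two rational ends has $x-1$ automorphisms, and its light markings are counted by $\ba_{11}$. We must omit the unmarked bridge of degree zero. By Lemma \ref{vertex}, a single bridge is counted by
\[
B=\frac{\ba_{11}v_{11}-\delta}{x-1}=\frac{\ba_{11}-1}{x-1}\,\delta+\frac{t\,\ba_{11}}{1-wt}\,\mathsf J .
\]
Concatenation of chains is matrix multiplication, so $K=(\delta-B)^{-1}$. Now $\mathsf J/P$ is the projector onto the constant functions. The matrix $K$ acts by $\bC$ on its kernel, and by $\hC$ on its image. Hence $K=\bC\delta+(\hC-\bC)\mathsf J/P$, as claimed.

Suppose that $e$ is not split. Then Frobenius reverses the chain. So the chain consists of a half-chain over $\FF_{q^2}$, its conjugate, and a middle piece. The middle piece is a node or a bridge with conjugate ends. Such a bridge has $x+1$ automorphisms, so the middle piece is counted by
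\[
B'=\delta+\frac{\ba_2v_2-\delta}{x+1}=\frac{x+\ba_2}{x+1}\,\delta+\frac{t\,\ba_2}{1-wt}.
\]
This is a function on $\PP^r(\FF_{q^2})$, and $K$ is obtained by applying to it the matrix of the split case over $\FF_{q^2}$. Thus $K$ is $\bD\delta$ plus a constant. Since $\psi_2P=P(w+1)/(x+1)$, the sum of its values is
\[
\psi_2\hC\cdot\sum_yB'(y)=\psi_2\hC\cdot\frac P{x+1}\Big(x+\frac{1+t}{1-wt}\,\ba_2\Big)=P\hD.
\]
The constant is therefore $P(\hD-\bD)/\psi_2P$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Forgetting the quasimap and the markings, and stabilizing, defines a morphism to $\bcM_g$. An object of its fibre over $C$ consists of three things: a light marking of $C^{\mathrm{sm}}$; a quasimap from the normalization of $C$ without base points above the nodes; and a chain at each node, with matching values at its ends.

Apply Proposition \ref{chains} at each node, over its residue field, and expand the product. Let $S$ be the set of nodes at which we take the constant term. At the other nodes, the factors $\delta$ say that the quasimap descends to $C_S$. Base points can be added freely at smooth points. So the quasimaps from $C_S$ without base points above $S$ are counted by $N(C_S)\prod_z(1-t^{\deg z})$, where $z$ runs over the points above $S$. This product cancels the denominators in Proposition \ref{chains}.
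\end{proof}

We use the definition of $\Phi(C)$ for nodal curves of genus one as well. The proof shows that $\Phi(C)$ always counts the quasimaps from $C$ with stable lightly marked chains inserted at its nodes.

\section{The genus two case: quasimaps from a fixed curve}\label{S5}

A stable curve of genus two is geometrically irreducible, or has a unique separating node, or is a \emph{theta curve}. Geometrically, a theta curve consists of two smooth rational curves meeting in three points.

\subsection{Irreducible curves}
For a geometrically irreducible nodal curve $X$ put
\[
R(X)=\sum_{L\in\Pic X}\frac{w^{h^0(L)}-1}{w-1}\,t^{\deg L}.
\]
For a node $e$ of degree $k$, let $\bU_e=\psi_k\bU$ if $e$ is split and $\bU_e=\psi_k\bV$ otherwise.

\begin{prop}\label{irred}
If $C$ is geometrically irreducible, then
\[
\Phi(C)=P\sum_SR(C_S)\prod_{e\notin S}\bC_e\prod_{e\in S}\bU_e .
\]
If $X$ has arithmetic genus $0$, $1$ or $2$, then $R(X)$ equals $R_0$, $R_1(J)$ or $R_2(M,J)$ respectively, where $M=|X^{\mathrm{sm}}(\FF_q)|$ and $J=|\Pic^0X|$.
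\end{prop}
\begin{proof}
The series $P\,R(X)$ counts the line bundles with a nonzero $(r+1)$-tuple of sections. To obtain $N(X)$ we exclude common zeros at the nodes.

Let $T$ be a set of nodes. The sections of $L$ vanishing on $T$ are the sections on $X_T$ of the pullback of $L$ twisted down by the preimage of $T$. The pullback $\Pic X\to\Pic X_T$ is surjective, and its kernel has order $\prod_{e\in T}(x^{\deg e}\mp1)$. The sign is $-$ for split nodes and $+$ for the others. By inclusion and exclusion,
\[
N(X)=P\sum_TR(X_T)\prod_{e\in T}\big(-(x^{\deg e}\mp1)\,t^{2\deg e}\big).
\]
Inserting this in the definition of $\Phi(C)$ proves the first statement.

For the second, note that $\sum_{d\ge0}\frac{w^{d+1}-1}{w-1}t^d=R_0$. This settles genus zero. In degree zero only the trivial bundle has a section. In genus one, $h^0(L)=\deg L$ in positive degree, which gives $1+tR_0J$.

In genus two, the bundles of degree one with a section are the $M$ distinct bundles $\mathcal O(z)$ with $z\in X^{\mathrm{sm}}(\FF_q)$, and they have $h^0=1$. In degree $d\ge2$ we have $h^0=d-1$, except that $h^0(\omega_X)=2$. So these degrees contribute $t^2R_0J+wt^2$.
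\end{proof}

\subsection{Curves with a separating node}

\begin{prop}\label{sep}
If $C$ is the union of two genus one curves $X_1,X_2$ over $\FF_q$ at a separating node, then
\[
\Phi(C)=P\hC\cdot\frac{(1-t)\Phi(X_1)}P\cdot\frac{(1-t)\Phi(X_2)}P .
\]
If $C$ is the union of a genus one curve $X$ over $\FF_{q^2}$ and its conjugate, then $\Phi(C)$ is $P\hD$ times the series $(1-t)\Phi(X)/P$, formed with $q^2,t^2,p_{2m}$ in place of $q,t,p_m$.
\end{prop}
\begin{proof}
The objects on $X_i$ without a base point at the attaching point are counted by $(1-t)\Phi(X_i)$. Since $\mathrm{GL}_{r+1}(\FF_q)$ is transitive on $\PP^r(\FF_q)$, their values at that point are equidistributed. So the chains at the separating node contribute the sum of the values of $K$, which is $P\hC$. The second case is the same, with $\mathrm{GL}_{r+1}(\FF_{q^2})$ and a node which is not split.
\end{proof}

\subsection{Theta curves}
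Consider two geometric copies of $\PP^1$ glued along a finite \'etale scheme $E$ of type $\nu$, with $|\nu|\le3$. Let $N^+_\nu$ be the series $N$ of this curve when both components are defined over $\FF_q$. Let $N^-_\nu$ be the series when they are conjugate. Let $\nu^*$ be the type of $E\otimes\FF_{q^2}$ over $\FF_{q^2}$; it is obtained from $\nu$ by replacing a part $2$ with $1,1$.

\begin{prop}\label{theta}
We have $N^+_\varnothing=(PR_0)^2$ and $N^-_\varnothing=\psi_2(PR_0)$. For $1\le|\nu|\le3$, in the notation of Lemma \ref{vertex},
\begin{align*}
N^+_\nu&=P\big(\alpha_\nu^2+2\alpha_\nu\gamma_\nu\big)+P(w-x)\big(\beta_\nu^2+2\beta_\nu\gamma_\nu\big)+(\psi_\nu P)\,\gamma_\nu^2,\\
N^-_\nu&=P\,\psi_2\alpha_{\nu^*}+P(w-x)\,\psi_2\beta_{\nu^*}+(\psi_\nu P)\,\psi_2\gamma_{\nu^*}.
\end{align*}
\end{prop}
\begin{proof}
For empty $E$, use $N(\PP^1)=PR_0$. Otherwise $N^+_\nu=\sum_{y\in\PP^r(E)}v_\nu(y)^2$, and Lemma \ref{vertex} gives the first formula.

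When the components are conjugate, a quasimap is a quasimap from $\PP^1$ over $\FF_{q^2}$ whose value on $E\otimes\FF_{q^2}$ lies in the subset $\PP^r(E)$. So we apply Lemma \ref{vertex} over $\FF_{q^2}$ and sum over this subset. The functions $\delta$ and $\eta$ over $\FF_{q^2}$ restrict on it to the functions $\delta$ and $\eta$ over $\FF_q$. This gives the second formula.
\end{proof}

Let $\Phi^\pm_\lambda$ be $\Phi(C)$ for the theta curve whose nodes have type $\lambda\vdash3$, with the sign as above. If the components are defined over $\FF_q$, all nodes are split. If they are conjugate, only a node of degree two is split. With $(\bC_+,\bc_+)=(\bC,\bc)$ and $(\bC_-,\bc_-)=(\bD,\bd)$, the definition of $\Phi$ reads
\begin{equation}\label{Phi}
\begin{aligned}
\Phi^\pm_{111}&=\bC_\pm^3N^\pm_{111}+3\bC_\pm^2\bc_\pm N^\pm_{11}+3\bC_\pm\bc_\pm^2N^\pm_1+\bc_\pm^3N^\pm_\varnothing,\\
\Phi^\pm_{21}&=\big(\bC_\pm N^\pm_{21}+\bc_\pm N^\pm_2\big)\,\psi_2\bC+\big(\bC_\pm N^\pm_1+\bc_\pm N^\pm_\varnothing\big)\,\psi_2\bc,\\
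\Phi^\pm_3&=N^\pm_3\,\psi_3\bC_\pm+N^\pm_\varnothing\,\psi_3\bc_\pm .
\end{aligned}
\end{equation}

\section{The genus two formula}\label{S6}

\begin{proof}[Proof of Theorem C]
We split the sum in Theorem B according to the type of $C$. In each case $\bh_{C^{\mathrm{sm}}}$ is given by \eqref{hU2}.

\emph{Smooth curves.} By Proposition \ref{irred} and \eqref{eigen},
\[
\bh_C\Phi(C)=P\,\bh(1)\bh(x)R_2(\nabla,\nabla_2)\,\epsilon_C.
\]
Summing over $C$ gives $P\cQ^{(0)}$.

\emph{Irreducible curves with one node.} Such a curve is a smooth genus one curve $X$ with a reduced subscheme of degree two. Put $m=|X(\FF_q)|=|\Pic^0X|$. The curve $X$ has a rational point $0$, and $|\Aut X|=m\,|\Aut(X,0)|$. It has $\frac12m(m-1)$ pairs of rational points and $\frac12m(2x+1-m)$ closed points of degree two. So we must sum over $\cM_{1,1}(\FF_q)$ with weight $\frac12(m-1)$ for a split node, and with weight $\frac12(2x+1-m)$ otherwise.

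The pair $(M,J)$ of $C$ is $(m-2,(x-1)m)$ in the first case and $(m,(x+1)m)$ in the second. By \eqref{eigen} we may replace $m$ by $\nabla$ acting on $\epsilon_X$. The two weights become $\frac12(x+\partial)$ and $\frac12(x-\partial)$, and Proposition \ref{irred} gives $P\cQ^{(1)}$.

\emph{Irreducible curves with two nodes.} The stratum is the quotient of $\cM_{0,4}$ by the dihedral group of order $8$ preserving $\{\{1,2\},\{3,4\}\}$. The twist of $\cM_{0,4}$ by an element of this group is $\PP^1$ minus three geometric points. It has $x-2$ rational points if the element lies in the Klein four group, and $x$ otherwise. This gives the following table.
\begin{center}
\begin{tabular}{@{}llcccc@{}}
\toprule
class&nodes&count&$\bh_{C^{\mathrm{sm}}}$&$M$&$J$\\
\midrule
$1$&two rational, both split&$(x-2)/8$&$\ba_{1111}$&$x-3$&$(x-1)^2$\\
$(12)$&two rational, one split&$x/4$&$\ba_{211}$&$x-1$&$x^2-1$\\
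$(12)(34)$&two rational, neither split&$(x-2)/8$&$\ba_{22}$&$x+1$&$(x+1)^2$\\
$(13)(24)$&degree two, split&$(x-2)/4$&$\ba_{22}$&$x+1$&$x^2-1$\\
$(1324)$&degree two, not split&$x/4$&$\ba_4$&$x+1$&$x^2+1$\\
\bottomrule
\end{tabular}
\end{center}
A rational curve with one node has $J=x-1$ if the node is split, and $J=x+1$ otherwise. By Proposition \ref{irred}, the five rows give the five lines of $P\cQ^{(2)}$.

\emph{Curves with a separating node.} The groupoid $\bcM_{1,1}(\FF_q)$ consists of $\cM_{1,1}(\FF_q)$ and two nodal curves, one split and one not, each with two automorphisms. By Proposition \ref{irred} and \eqref{eigen},
\[
\sum_{(X,z)\in\bcM_{1,1}(\FF_q)}\frac{\bh_{X^{\mathrm{sm}}\smallsetminus z}}{|\Aut(X,z)|}\cdot\frac{(1-t)\Phi(X)}P=\bT .
\]
The curves in question are the points of $[\bcM_{1,1}^{\,2}/\bS_2]$. So Proposition \ref{sep} gives $P\cQ^{\mathrm{sep}}$.

\emph{Theta curves.} The stratum is the classifying stack of $\bS_2\times\bS_3$. Its $\FF_q$-points are the six curves of \eqref{Phi}. They have $12$, $4$, $6$ automorphisms for $\lambda=111$, $21$, $3$. The series $\bh_{C^{\mathrm{sm}}}$ is $\ba_\lambda^2$ for the sign $+$, and $\psi_2\ba_{\lambda^*}$ for the sign $-$. The sum is $\cQ^\theta$.
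\end{proof}

\section{Computations and applications}\label{S7}

\subsection{Examples}
Take $r=1$ and $n=0$. Expanding Theorem C to order $t^2$ gives
\[
\HH_{\bQ_{2,0|0}(\PP^1,2)}=1+5x+17x^2+30x^3+30x^4+15x^5+4x^6 .
\]
When all $p_k$ are set to zero, $\Zi=(x+x^2)t^2+O(t^3)$. Theorems A and C then give
\begin{align*}
\HH_{\bcM_{2,0}(\PP^1,1)}&=1+4x+10x^2+9x^3+5x^4+x^5,\\
\HH_{\bcM_{2,0}(\PP^1,2)}&=1+6x+22x^2+42x^3+46x^4+27x^5+9x^6+x^7.
\end{align*}
The values at $x=1$ are $30$ and $154$, and they agree with the Euler characteristics of the torus fixed loci. For $d=2$, the fixed graphs which are a single edge, a path of length two and a cycle contribute $30$, $116$ and $8$.

\subsection{Orders of vanishing}
From now on $r\ge1$. Expanding \eqref{Z} gives
\begin{equation}\label{rec}
\Zi=h_1+\sum_{(j,k)\ne(0,0),(1,0)}\frac{x^jw^k-x^2}{x(x-1)}\;t^k\,(h_j\circ\Zi).
\end{equation}
The coefficients are polynomials in $x$ with nonnegative integer coefficients, and their value at $x=1$ is $j+(r+1)k-2$.

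Write $\Zi=\mathsf z_0+\mathsf z_+$, where $\mathsf z_0$ is the part free of the $p_k$. By \eqref{rec}, $\mathsf z_0$ is a sum of monomials $x^it^k$ with $k\ge1$, repetitions allowed. At $x=1$,
\[
t+\mathsf z_0=rt+(r^2+r)t^2+\cdots .
\]
The coefficient of $t^k$ is at least $(r+1)k-2$, and for $r=1$ the coefficient of $t^3$ is $6$. Let $k_1\le k_2\le\cdots$ be the exponents of $t$ in the monomials of $t+\mathsf z_0$. The numbers in Theorem D are $\sigma_j=k_1+\dots+k_j$, and we use this to define $\sigma_j$ for all $j>0$. Put
\[
\tau_j=\sigma_{\lfloor j/2\rfloor}+\sigma_{\lceil j/2\rceil}.
\]
The function $\sigma$ is convex on $\mathbb Z$, so $\sigma_i+\sigma_j\ge\tau_{i+j}$. Both $\sigma$ and $\tau$ increase by at least $1$ at each step.

We say that $p_\lambda t^d$ has \emph{bidegree} $(|\lambda|,d)$ and \emph{size} $|\lambda|+d$. We call $e_j$ and $te_{j-1}$ the \emph{columns of height $j$}.

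\begin{lemm}\label{order}
Let $f\in\Lambda$ be homogeneous of size $m$. Suppose that $f\circ\Zi$ has a nonzero term of bidegree $(n,d)$.
\begin{enumerate}
\item[(a)] If $f$ is divisible by a column of height at least $k$, then $d\ge\sigma_{k-n}+m-k$.
\item[(b)] Suppose that $f$ is divisible by a product of two columns whose heights add up to at least $k$, or by $\psi_2$ of a column of height at least $k/2$. Then $d\ge\tau_{k-n}+m-k$.
\end{enumerate}
\end{lemm}
\begin{proof}
We have $e_j\circ\Zi=\sum_i(e_{j-i}\circ\mathsf z_0)(e_i\circ\mathsf z_+)$, and all terms of $e_i\circ\mathsf z_+$ have $n\ge i$. Both $e_l\circ\mathsf z_0$ and $t\,(e_{l-1}\circ\mathsf z_0)$ are sums of products of $l$ different summands of $t+\mathsf z_0$. So they are divisible by $t^{\sigma_l}$. Hence a column of height $j$ produces only terms with $d\ge\sigma_{j-n}$.

By convexity, a product of two columns of total height $j$ produces only terms with $d\ge\tau_{j-n}$. The same holds for $\psi_2$ of a column of height $j/2$, because $\psi_2$ doubles bidegrees.

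The remaining factor of $f$ has size $m-j$, so it produces only bidegrees $(n',d')$ with $n'+d'\ge m-j$. In case (a) we conclude that
\[
d\ge\sigma_{j-n+n'}+d'\ge\sigma_{k-n}+(j-k+n')+d'\ge\sigma_{k-n}+m-k .
\]
Case (b) is identical.
\end{proof}

We will apply the lemma through two observations. First, $s_{\lambda'}$ is a combination of products $e_{\mu_1}e_{\mu_2}\cdots$ in which $\mu$ dominates $\lambda$. Second, the operators $R_1$ and $R_2$ in Theorem C are combinations of $1$, $t\partial$ and $t^2h_2^\perp$. These three operators send $e_{\mu_1}e_{\mu_2}\cdots$ to sums of products of columns of the same heights.

\subsection{Absence of non-Tate terms}
Let $\cE^-$ be the off-diagonal part of $\cE$. By \eqref{E}, it is $-\sS_{12}e_{10}$ plus multiples of Schur functions $s_{\lambda'}$ with $\lambda_1\ge11$. The off-diagonal part of $\bT$ is $\bT^-=(1-t)\bh(x)R_1(\nabla)\cE^-$. Since $\Zi$ has coefficients in $\QQ[x]$, the off-diagonal terms of $\cH_2$ of either parity come from those of $\cQ_2$ of the same parity.

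\begin{prop}\label{even}
If $d\le\tau_{20-n}$, then $\HH^\bS_{\bcM_{2,n}(\PP^r,d)}$ has no off-diagonal monomial of even degree.
\end{prop}
\begin{proof}
By \eqref{E} and \eqref{offd}, the off-diagonal monomials of $\cE$ and $\cG$ have odd degree. So all even off-diagonal monomials of $\cQ_2$ lie in
\[
\frac P2\Big[\hC\,(\bT^-)^2+\hD\,\psi_2\bT^--\bh(1)\bh(x)R_2(\nabla,\nabla_2)\big((\cE^-)^2+\psi_2\cE^-\big)\Big].
\]
We have $\partial\psi_2f=0$ and $t^2h_2^\perp\psi_2f=\psi_2(t\partial f)$. Hence this series is a sum of terms to which Lemma \ref{order}(b) applies with $k=20$.

Its part of size $20$ vanishes. Indeed, the lowest term of $\bT^-$ is $-\sS_{12}(e_{10}+te_9)$, and this is the image of $-\sS_{12}e_{10}$ under $p_m\mapsto p_m+t^m$. The lowest term $1+t\partial+t^2h_2^\perp$ of $R_2(\nabla,\nabla_2)$ acts on $e_{10}^2$ and on $\psi_2e_{10}$ by the same substitution. The terms of size at least $21$ contribute only when $d\ge\tau_{20-n}+1$.
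\end{proof}

\begin{prop}\label{odd}
If $d<\min(\sigma_{10-n},\,\sigma_{9-n}+3)$, then $\HH^\bS_{\bcM_{2,n}(\PP^r,d)}$ has no off-diagonal monomial.
\end{prop}
\begin{proof}
The hypothesis forces $n\le9$. Call $f\in\Lambda$ \emph{negligible} if $f\circ\Zi$ has no term in the stated range. The table of the $\sigma_j$ shows that $\tau_{j+4}\ge\sigma_j$ for $1\le j\le10$. So by Lemma \ref{order}, the following are negligible:
\begin{enumerate}
\item[(i)] multiples of a column of height at least $10$;
\item[(ii)] multiples of a column of height $9$ which have size at least $12$;
\item[(iii)] the terms described in Lemma \ref{order}(b) with $k=14$;
\item[(iv)] multiples of $e_9$ which have size at least $10$.
\end{enumerate}
For (iv), apply Lemma \ref{order}(a) to $tf$ with $k=10$.

By (i) and (iii), the off-diagonal terms coming from $\cQ^{\mathrm{sep}}$, and from $\cE^2+\psi_2\cE$ in \eqref{F}, are negligible.

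By \eqref{offd}, the off-diagonal terms of $\cG$ come from weights $(a,b)$ with $a\ge9$, or from $(7,7)$. The latter are negligible by (iii). The former are negligible by (i) and (ii) when $|\lambda|\ge12$. For $|\lambda|\le10$ the only one is $-\sS_{12}s_{(9,1)'}=-\sS_{12}(e_1e_9-e_{10})$.

In $\cQ^{(1)}$, item (i) allows us to replace $(x\pm\partial)\cE^-$ by $\mp\sS_{12}e_9$.

All the terms now left are multiples of $e_{10}$, $e_9$ or $te_8$. The multiples of $e_9$ of size $9$ come from the two lines of $\cQ^{(1)}$, and they cancel. So by (i) and (iv) we need only consider the multiples of $te_8$. They add up to $-P\sS_{12}\,te_8\,(W_0+W_1)$, where
\begin{align*}
W_0&=\bh(1)\bh(x)\big[(1+(1+x)tR_0)\,p_1+tR_0\big],\\
W_1&=\tfrac12\ba_{11}\big[\bC(1+(x-1)tR_0)+\bU R_0\big]-\tfrac12\ba_2\big[\bD(1+(x+1)tR_0)+\bV R_0\big].
\end{align*}
Modulo terms of size at least $3$, the definitions give
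\begin{gather*}
\bC\equiv\bD\equiv1+p_1+(1+x)h_2,\qquad \bU\equiv\bV\equiv t+(1+x)tp_1+(P+w-x-1)t^2,\\
\tfrac12(\ba_{11}-\ba_2)\equiv-p_1-xp_1^2,\qquad \tfrac12t(\ba_{11}+\ba_2)\equiv t+xtp_1 .
\end{gather*}
Therefore
\[
W_0\equiv p_1+t+(1+x)p_1^2+2(1+x)tp_1+(1+w)t^2\equiv-W_1 .
\]
So all terms of $te_8(W_0+W_1)$ have size at least $12$, and they are negligible by (ii).
\end{proof}

\subsection{Existence of non-Tate terms}

\begin{proof}[Proof of Theorem D]
We have $\min(\sigma_{10-n},\sigma_{9-n}+3)=\sigma_{10-n}$, except when $(n,r)=(0,1)$, where the minimum is $26$. The bound in (2) is $\tau_{20-n}$. So Propositions \ref{odd} and \ref{even} show that the stated conditions are sufficient.

For necessity we use localization, as in \cite{KS1,KS2}. Let a general one-parameter subgroup of the diagonal torus act on the coarse space of $\bcM_{2,n}(\PP^r,d)$, with fixed locus $Y$. The complement of $Y$ is stratified by $\mathbb C^*$-bundles, so $\HH\equiv\HH_Y$ modulo $uv-1$.

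By \cite{Ko,GrP}, the components of $Y$ are indexed by decorated graphs. A vertex carries a fixed point of $\PP^r$, a genus and a set of markings. An edge joins vertices over different fixed points and carries a positive degree. The component is the quotient of the product of the spaces $\bcM_{g_v,n_v}$ of the stable vertices by the automorphisms of the graph. So $Y$ is projective with quotient singularities, and
\[
\HH(u,u^{-1})=\sum_{a,b}h^{a,b}(Y)\,(-u)^{a-b}.
\]
There is no cancellation in this sum. It thus suffices to find a component of $Y$ with odd cohomology in case (1), and one with an off-diagonal class of even degree in case (2).

Each of the spaces
\[
\bcM_{1,11},\qquad \bcM_{2,10},\qquad \bcM_{1,13}/\bS_4,\qquad \bcM_{2,12}/\bS_4
\]
has odd cohomology. For the first two, this is the first odd cohomology in genus one and in genus two, and it is a multiple of the sign representation; see \cite{Ge} and \cite[Theorem E]{Ki}. For the other two, use the change of variables at $t=0$, which holds in both genera \cite[Theorem 3.9 and Remark 3.10]{Ki}. By \eqref{rec}, $\Zi|_{t=0}=h_1+xh_3+\cdots$ is Schur positive. So an odd term $e_m$ produces an odd term $e_{m-1}h_3$, which contains $s_{4\,1^{m-2}}$ and hence has $\bS_4$-invariants. No cancellation occurs, since all the spaces involved are smooth and proper.

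A \emph{branch} at a vertex is an unmarked tree of genus zero vertices, attached by one edge. There are $r$ branches of degree one, $r^2+r$ of degree two, at least five of degree three, and at least one of each higher degree. So for $j\le10$ we can choose pairwise non-isomorphic branches of degrees $k_1,\dots,k_j$, unless $r=1$ and $j\ge9$. In that case we take three more copies of the branch of degree one in place of the ninth branch. Call this collection $B_j$. It has total degree $\sigma_j$. It has $j$ attaching edges and no symmetry moving them, or else $j+2$ attaching edges with symmetry group $\bS_4$.

\emph{Case} (1). Let $n\le9$. A vertex of genus two with $n$ markings and the branches $B_{10-n}$ gives the component $\bcM_{2,10}$ or $\bcM_{2,12}/\bS_4$, in degree $\sigma_{10-n}$. We reach every larger degree by replacing the last member of $B_{10-n}$ with a single edge of degree greater than $k_{10-n}$.

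For $(n,r,d)=(0,1,26)$, take a vertex of genus one with the branches $B_9$. Join it to a vertex of genus zero by two edges, of degrees $1$ and $2$. The component is $\bcM_{1,13}/\bS_4$.

For $n\ge10$, take a vertex of genus two carrying all the markings, with one edge if $d>0$. Its moduli space surjects onto $\bcM_{2,10}$, so it has odd cohomology.

\emph{Case} (2). Let $n\le20$ and $d>\tau_{20-n}$. Take two vertices of genus one, joined by an edge of degree $d-\tau_{20-n}$. Give them $n_1=\lfloor n/2\rfloor$ and $n_2=\lceil n/2\rceil$ markings, and the branches $B_{10-n_1}$ and $B_{10-n_2}$. They lie over different fixed points, so no automorphism exchanges them. The component is therefore a product of two spaces with odd cohomology. Choose on each factor an odd class of type $(a,b)$ with $a>b$. The product of these classes is off-diagonal and has even degree.

For $n\ge21$, take again a vertex of genus two carrying all the markings. Its moduli space surjects onto $\bcM_{2,21}$, and $H^{23,1}(\bcM_{2,21})\ne0$ by \cite[Theorem D]{Ki}.
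\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} K.~Behrend, \emph{The Lefschetz trace formula for algebraic stacks}, Invent. Math. \textbf{112} (1993), 127--149.

\bibitem{CK} I.~Ciocan-Fontanine, B.~Kim, \emph{Big $I$-functions}, in: Development of moduli theory (Kyoto 2013), Adv. Stud. Pure Math. \textbf{69} (2016), 323--347.

\bibitem{Ge} E.~Getzler, \emph{The semi-classical approximation for modular operads}, Comm. Math. Phys. \textbf{194} (1998), 481--492.

\bibitem{GP} E.~Getzler, R.~Pandharipande, \emph{The Betti numbers of $\bcM_{0,n}(r,d)$}, J. Algebraic Geom. \textbf{15} (2006), 709--732.

\bibitem{GrP} T.~Graber, R.~Pandharipande, \emph{Localization of virtual classes}, Invent. Math. \textbf{135} (1999), 487--518.

\bibitem{KSY} S.~Kannan, S.~Serpente, C.~Yun, \emph{Equivariant Hodge polynomials of heavy/light moduli spaces}, Forum Math. Sigma \textbf{12} (2024), e34.

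\bibitem{KS1} S.~Kannan, T.~Song, \emph{The $S_n$-equivariant Euler characteristic of $\bcM_{1,n}(\PP^r,d)$}, preprint, 2024.

\bibitem{KS2} S.~Kannan, T.~Song, \emph{Graph enumeration for moduli spaces of curves and maps}, arXiv:2509.18298.

\bibitem{KS3} S.~Kannan, T.~Song, \emph{Virtual Hodge numbers of $\cM_{g,n}(\PP^r,d)$: stability and calculations}, preprint, 2026.

\bibitem{Katz} N.~Katz, appendix to T.~Hausel, F.~Rodriguez-Villegas, \emph{Mixed Hodge polynomials of character varieties}, Invent. Math. \textbf{174} (2008), 555--624.

\bibitem{Ki} Y.-H.~Kiem, \emph{Hodge--Deligne polynomials and $\bS_n$-representations on the cohomology of $\bcM_{2,n}$}, arXiv:2610.33971, version 2.

\bibitem{Ko} M.~Kontsevich, \emph{Enumeration of rational curves via torus actions}, in: The moduli space of curves (Texel Island, 1994), Progr. Math. \textbf{129}, Birkh\"auser, 1995, 335--368.

\bibitem{MOP} A.~Marian, D.~Oprea, R.~Pandharipande, \emph{The moduli space of stable quotients}, Geom. Topol. \textbf{15} (2011), 1651--1706.

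\bibitem{Pe} D.~Petersen, \emph{Cohomology of local systems on the moduli of principally polarized abelian surfaces}, Pacific J. Math. \textbf{275} (2015), 39--61; section numbers refer to arXiv:1310.2508.

\end{thebibliography}
\end{document}
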